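\documentclass[twocolumn,aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{extension}{Extension theorem}

\begin{document}

\title{Quantum simulation of all closed manifolds up to dimension three with at most six species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupling the $M$ internal states of an open lattice along its boundary changes the topology of the space in which the particles move. We determine which closed manifolds of dimension $d\le3$ can be reached in this way, and the least $M$ for each. A plain $d$-dimensional box with species-independent hopping and $M=2d$ realizes every closed connected $d$-manifold, orientable or not, and no smaller $M$ does so. Thus four species give all closed surfaces and six give all closed three-manifolds. The mapping is exact, and these numbers depend neither on the complexity of the topology nor on the size of the lattice. The main step is a non-orientable counterpart of the Hilden--Montesinos theorem: every closed three-manifold consists of six copies of a cube, glued in pairs by the identity on patches of their boundaries. We also derive flux signatures of the topology, for one particle and for interacting bosons.
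\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators give control over the couplings of a lattice model and, increasingly, over the space on which it is defined \cite{grass}. The topology of that space has physical consequences. It fixes the possible Aharonov--Bohm fluxes and the ground-state degeneracy of topologically ordered phases. A laboratory lattice, however, is usually an open box.

Boada, Celi, Rodr\'{\i}guez-Laguna, Latorre and Lewenstein \cite{boada15} showed how internal states, used as a synthetic dimension \cite{boada12,celi}, overcome this restriction. By coupling the species of an open chain they obtained a ring, a cylinder, a torus, a M\"obius strip and a twisted torus. All of these have Euler characteristic zero, and a surface of width $L_y$ costs $2L_y$ species. Later work developed atomic cylinders and tori \cite{lacki,budich,yan,han}. Orientable surfaces of higher genus can be made from two layers, either with holes \cite{kim} or with branch cuts \cite{barkeshli}, and folding a surface into several layers is the basis of Ref.~\cite{zhu}. We know of no scheme of this kind that covers all three-manifolds.

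Here we solve the problem for all closed manifolds of dimension $d\le3$. We keep the resources of Ref.~\cite{boada15}, namely species-independent tunneling and on-site couplings, and place the couplings only on the boundary of a $d$-dimensional box. No holes or branch cuts are used. We prove that $2d$ species are sufficient and, in general, necessary. We also find the minimum for each individual manifold.

The underlying maps are branched folded coverings in the sense of Tucker and Montesinos \cite{tucker,mont12}. For surfaces, our gluings are the small covers of Davis and Januszkiewicz \cite{dj}. For orientable three-manifolds, we adapt the theorem of Hilden, Hirsch and Montesinos that each is a three-fold branched cover of $S^3$ \cite{hilden,hirsch,mont74}; see Ref.~\cite{hlm} for a related cut-and-paste description. That theorem cannot hold for non-orientable manifolds. For these, Berstein and Edmonds \cite{be} give branched covers of $\mathbb{RP}^2\times S^1$ of degree at most six. Composing with the eight-sheeted folding of $\mathbb{RP}^2\times S^1$ yields up to 48 sheets. Gromov \cite{gromov} maps any closed $d$-manifold to $\mathbb R^d$ with fibers of size $O(d)$. Neither construction confines the gluing to the boundary of a box. Our main new step does so with six sheets, so that non-orientability costs no additional species.

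Section~\ref{sec:top} contains the construction and the proof that it is optimal. Section~\ref{sec:imp} translates it to cold atoms, and Sec.~\ref{sec:sig} derives observable consequences. Section~\ref{sec:con} collects the results and the questions left open.

\section{Artificial topology from boundary pairings}
\label{sec:top}

The simplest case is the ring of Ref.~\cite{boada15}: a chain of $L$ sites with two species, coupled at both ends. If each site is regarded as a unit interval, each species is a copy of $[0,L]$, and the couplings glue the two copies at their end points.

To extend this picture, divide $Q=[0,L]^d$ into unit cubes and put a site $x$ with $M$ bosonic or fermionic modes $b_{x\sigma}$ at the center of each. Every unit face $f$ of $\partial Q$ belongs to one site $x(f)$. A \emph{pairing} is a partition of the species into pairs, so $M$ is even. A \emph{pattern} $m$ assigns a pairing $m_f$ to each $f$. The Hamiltonian is
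\begin{align}
H={}&-J\sum_\sigma\sum_{\langle x,y\rangle}b^\dagger_{x\sigma}b_{y\sigma}\nonumber\\
&-J\sum_f\sum_{\{\sigma,\sigma'\}\in m_f}b^\dagger_{x(f)\sigma}b_{x(f)\sigma'}+\mathrm{H.c.},
\label{eq:H}
\end{align}
with $J>0$.

Take one copy of $Q$, called a \emph{sheet}, for each species. For each $\{\sigma,\sigma'\}\in m_f$, glue sheets $\sigma$ and $\sigma'$ along $f$ by the identity map. The resulting space $X(m)$ is tiled by $ML^d$ unit cubes, one per mode. Each face of the tiling separates two cubes and contributes exactly one hopping to Eq.~\eqref{eq:H}. Hence $H$ is precisely the nearest-neighbor hopping Hamiltonian of the tiling. We say that $m$ \emph{realizes} $X$ if $X(m)$ is homeomorphic to $X$.

Every realization is scalable in all directions. Replace $L$ by $rL$, and each $f$ by $r^{d-1}$ faces with the same pairing. This subdivides the tiling and multiplies all lengths by $r$, while $M$ stays fixed.

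\begin{theorem}
\label{thm}
Every closed connected manifold $X$ of dimension $d\le3$, orientable or not, is realized with $M=2d$ species. The least $M$ that realizes $X$ is
\begin{itemize}
\item $2$, if $X$ is a sphere;
\item $4$, if $X$ is any other surface, or a connected sum of one or more $S^2$-bundles over $S^1$;
\item $6$, for every other three-manifold.
\end{itemize}
\end{theorem}

We work in the piecewise linear category and use four elementary facts.

(a) Let $\Gamma$ be the graph on the species whose edges are all the pairs that occur. Then $X(m)$ is connected if and only if $\Gamma$ is. A manifold $X(m)$ is orientable if and only if $\Gamma$ is bipartite, because two glued sheets must carry opposite orientations.

(b) The points of $X(m)$ over $z\in\partial Q$ correspond to the components of the graph $\Gamma_z$ formed by the pairings of the faces that contain $z$.

(c) A homeomorphism of $\partial Q$ extends radially to $Q$, so only the topology of the pattern matters. Call \emph{walls} the places where the pairing changes. For $d=3$, any polygonal pattern with at most four walls at each point can be redrawn on the grid of one side of a large enough cube \cite{tamassia}.

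(d) For $M=2$ there is only one pairing, and $X(m)$ is the double of $Q$, which is $S^d$.

\subsection{Assembling surfaces}
\label{sec:surf}

For two pairings, let $\delta(m,m')$ be $M/2$ minus the number of components of the graph $m\cup m'$. In $d=2$ a pattern is a cyclic word $m_1\cdots m_q$ of pairings on consecutive arcs. The space $X(m)$ consists of $M$ polygons with their sides glued in pairs, so it is a closed surface. It has $M$ faces and $qM/2$ edges, and it has $M/2-\delta(m_i,m_{i+1})$ vertices over the $i$th wall. Therefore
\begin{equation}
\chi=M-\sum_{i=1}^q\delta(m_i,m_{i+1}),\qquad m_{q+1}=m_1 .
\label{eq:chi}
\end{equation}

Four species have three pairings,
\[
\mathsf a=\{12,34\},\quad \mathsf b=\{13,24\},\quad \mathsf c=\{14,23\}.
\]
Any two of them form a four-cycle and have $\delta=1$. A word with $q\ge2$ walls thus gives a connected surface with $\chi=4-q$. By (a), it is orientable exactly when only two letters occur.

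The word $(\mathsf{ab})^{g+1}$ therefore gives the orientable surface of genus $g$. The word $\mathsf{cabab}\cdots$ of length $\kappa+2$ gives the non-orientable surface with $\kappa\ge1$ crosscaps. Together with (d), this proves Theorem~\ref{thm} for $d\le2$.

These words fit on any square with $4L\ge4-\chi$. If $\chi\le0$ and four of the walls are put at the corners, the surface is flat except for $|\chi|$ points of angle $4\pi$. Omitting one pair on a short arc opens a hole. Hence four species also give every compact surface with boundary, including cylinders and M\"obius strips of arbitrary width.

\subsection{Three dimensions: why four species fail}
\label{sec:four}

For $d=3$, not every pattern gives a manifold. The pairings around a point $z\in\partial Q$ form a cyclic word, which defines a closed surface $S_z$ as in Sec.~\ref{sec:surf}. The part of $X(m)$ over a small neighborhood of $z$ consists of the cones on the components of $S_z$. So $X(m)$ is a manifold if and only if all these components are spheres.

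This condition holds whenever at most two walls meet at $z$. Indeed, if $\Gamma_z$ has $c$ components, Eq.~\eqref{eq:chi} then gives $\chi(S_z)=2c$.

Let $M=4$. If $q\ge2$ walls meet at $z$, then $S_z$ is connected with $\chi=4-q$, which forces $q=2$. The walls of a manifold pattern are therefore disjoint circles.

Consider an innermost circle, with pairing $\mathsf b$ inside and $\mathsf a$ outside, say. A neighborhood of its disk in $Q$ can be written as $D^2\times[0,1]$, with $\mathsf b$ on the bottom and $\mathsf a$ on the side. Gluing along the side gives two copies of $S^2\times[0,1]$. Gluing along the bottom joins them into a single $S^2\times[-1,1]$. If the bottom carries $\mathsf a$ instead, each copy closes up into a ball.

Thus adding a circle replaces two balls by a tube $S^2\times[-1,1]$. With no circles we have two copies of $S^3$. Each tube either forms the connected sum of two components or adds an $S^2$-bundle over $S^1$ as a summand. A connected manifold $X(m)$ is consequently $S^3$ or a connected sum of such bundles.

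Conversely, $n+1$ disjoint disks in a background $\mathsf a$ give $n$ summands. The sum is orientable if all disks carry $\mathsf b$, and non-orientable if both $\mathsf b$ and $\mathsf c$ occur. A connected sum of $S^2$-bundles over $S^1$ is determined by $n$ and its orientability, so every such sum arises. To finish the proof of Theorem~\ref{thm}, it remains to show that six species always suffice.

\subsection{Orientable three-manifolds}
\label{sec:or}

Name the six species $0,1,2,0',1',2'$. A pair is \emph{mixed} if exactly one of its members is primed. A pairing is mixed if all its pairs are, and it is then a bijection from the unprimed to the primed species. We shall use
\begin{equation}
e=\{00',11',22'\},\qquad s_k=\{kk',ij',ji'\},
\end{equation}
where $\{i,j,k\}=\{0,1,2\}$. Two distinct pairings have $\delta=1$ if they share a pair. Otherwise they form a hexagon and have $\delta=2$. For mixed pairings, $\delta=1$ means that they differ by a transposition.

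Cut $Q$ into two halves. Each half is homeomorphic to $D\times[0,1]$, where the disk $D=D\times\{0\}$ lies on $\partial Q$ and the rest of the boundary is the cut. Given a pattern $m$ on $D$, let $Y(m)$ denote six copies of $D\times[0,1]$ glued over $D$ according to $m$.

Over the cut lies a closed surface $\Sigma$, determined by the word that $m$ induces on $\partial D$. Two patterns with the same word combine into a pattern on $\partial Q$ whose space is $Y(m)\cup_\Sigma Y(m')$. Call a word \emph{admissible} if its letters are mixed, consecutive letters have $\delta=1$, and $\Sigma$ is connected.

We need one substantial result from the literature. A three-fold branched covering is \emph{simple} if every point has at least two preimages.

\begin{extension}[Berstein and Edmonds]
Let $W$ be a compact connected orientable three-manifold with connected boundary. Every simple three-fold branched covering $\partial W\to S^2$ extends to a simple three-fold branched covering $W\to B^3$. Its branch set is a properly embedded one-manifold.
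\end{extension}

This is in Sec.~6 of Ref.~\cite{be}. It follows from Theorem~6.2 there, applied to $W$ minus a ball, by refilling the ball with the standard three-fold covering of $B^3$.

\begin{lemma}
\label{fill}
Let $\Sigma$ be the surface of an admissible word, and let $W$ be a compact connected orientable three-manifold with $\partial W=\Sigma$. There is a pattern $m'$ on $D$ with this word, and with at most four walls at each point, such that $Y(m')\cong W$ by a homeomorphism that is the identity on $\Sigma$.
\end{lemma}

\begin{proof}
Let $B=D\times[-1,1]$. Send the unprimed sheets to the upper half of $B$ by the identity, and the primed sheets to the lower half by reflection. This makes $\Sigma$ a simple three-fold covering of $\partial B$, branched at the walls on $\partial D$. Extend it to $\Phi:W\to B$, with branch set $T$.

After an isotopy fixed on $\partial B$, the tangle $T$ lies in $D$ except near finitely many crossings. Reidemeister~II moves make its projection connected. Color each arc by its monodromy, which is a transposition of the three upper sheets. On passing under an arc of a different color, a strand takes the third color. A crossing therefore shows either one color or all three. At least two colors occur, because $W$ is connected.

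\emph{Step 1: removing one-colored crossings.} We use a finger move of the kind familiar for colored diagrams \cite{piergallini}. Since the projection is connected and is not of one color, it has a three-colored crossing. If it also has a one-colored crossing, some edge joins a one-colored crossing $v$, of color $\alpha$, to a three-colored one. At the latter, adjacent edges have different colors. So some region has $v$ as a corner and is bordered by an edge of color $\beta\ne\alpha$.

Push a tongue of that edge across the region and slide it \emph{between} the two strands at $v$, until its outline encircles $v$. Let $\gamma$ be the third color. The outline passes successively
\begin{enumerate}
\item under the upper strand, changing from $\beta$ to $\gamma$;
\item over the lower strand, with color $\gamma$;
\item under the upper strand, changing back to $\beta$;
\item over the lower strand, with color $\beta$.
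\end{enumerate}
The lower strand now passes under arcs of colors $\gamma,\alpha,\beta$, so its color runs through $\alpha,\beta,\gamma,\alpha$. The four new crossings and $v$ are all three-colored, and no color changes elsewhere. The move is an isotopy of $T$ and keeps the projection connected. Repeating it removes every one-colored crossing.

\emph{Step 2: reading off the pattern.} Remove from $B$ a small round ball $C_v$ centered at each crossing. In the remainder, $T$ lies in $D$. The parts strictly above and strictly below $D$ are simply connected, so $\Phi$ has three separate sheets over each. Label these sheets in agreement with the labels on $\Sigma$.

Across each region of the diagram, the upper and lower sheets are joined by a fixed bijection, that is, by a mixed pairing. These pairings agree with the given word on $\partial D$. Extend them radially into the disks $C_v\cap D$ to obtain $m'$. Outside the balls $C_v$, the spaces $Y(m')$ and $W$ coincide.

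The pair $(C_v,T\cap C_v)$ is the product of an interval and a disk with two marked points. The covering of this disk is connected, since the crossing is three-colored. It has Euler characteristic $3-2=1$ and is therefore a disk. Hence $\Phi^{-1}(C_v)$ is a ball. The corresponding part of $Y(m')$ is the cone on the boundary of that ball, so the identification extends over it.
\end{proof}

Three parallel strips labeled $s_1,e,s_2$ have an admissible boundary word. Their space $Y$ is the product of an interval and the disk just described, so it is a ball. For orientable $X$, apply Lemma~\ref{fill} to the complement of a ball in $X$. By (c), this realizes $X$ with six species.

Steps 1 and 2 also apply directly to a link in $S^3$, the double of $Q$. A connected diagram with $n$ crossings and at least two colors gives a pattern with at most $5n$ crossings, which fits on a cube with $L=O(n)$ \cite{tamassia}.

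For example, the Poincar\'e sphere is the double cover of $S^3$ branched over the $(3,5)$ torus knot, which has ten crossings. Adding a separate circle of another color turns this into a three-fold covering by the same manifold. One Reidemeister~II move and ten tongues then give a pattern with 52 crossings.

\subsection{Non-orientable three-manifolds}
\label{sec:non}

Mixed pairings give only orientable spaces. Our strategy is to place all the non-orientability in one half of the box, by an explicit pattern, and to fill the other half using Lemma~\ref{fill}.

Let $n_{ij}$ be the pairing that consists of $ij'$, the pair of the two remaining unprimed species, and the pair of the two remaining primed species. For instance, $n_{01}=\{01',12,0'2'\}$. Consider the following tile of labeled squares:
\begin{equation}
\begin{array}{|c|c|c|c|c|c|}
\hline
e&s_2&e&s_0&e&s_1\\ \hline
n_{00}&n_{01}&n_{11}&n_{12}&n_{22}&n_{20}\\ \hline
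n_{00}&e&e&e&e&e\\ \hline
n_{00}&n_{00}&n_{00}&n_{00}&n_{00}&n_{00}\\ \hline
e&e&e&e&e&e\\ \hline
\end{array}
\label{eq:tile}
\end{equation}
The pattern $P_g$ on a rectangle $D$ consists, from left to right, of a column of $e$'s, $g$ copies of the tile, one more copy of its first column, and a column of $e$'s. The squares with labels $n_{ij}$ form a ladder $R$ in the interior of $D$. It is a disk with $g$ holes.

\begin{lemma}
\label{block}
For $g\ge1$, the space $Y_g=Y(P_g)$ is a compact three-manifold with an admissible boundary word. It contains a closed orientable one-sided surface $F$ of genus $g$ such that $Y_g\setminus F$ is orientable. Moreover, $Y_g$ is homeomorphic to a regular neighborhood $\nu(F)$ with one-handles attached.
\end{lemma}

\begin{proof}
\emph{Manifold condition.} More than two walls meet only at two kinds of points. In both, $i\ne j$, $k$ is the third index, and $l\in\{i,j\}$.
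\begin{itemize}
\item Between the first and second rows, the cyclic word is $e,n_{ll},n_{ij},s_k$. Its four distances are $1,1,1,1$.
\item Between the second and third rows, the cyclic word is $e,n_{ll},n_{ij}$. Its three distances are $1,1,2$.
\end{itemize}
In both cases $e\cup n_{ij}$ is a hexagon, so $S_z$ is connected. Equation~\eqref{eq:chi} gives $\chi(S_z)=2$, so $S_z$ is a sphere.

The walls meet $\partial D$ transversally and one at a time. The word on $\partial D$ alternates between $e$ and the $s_k$, and contains all three of them. It is therefore admissible.

\emph{The surface $F$.} Let $Z\subset Y_g$ be the two-complex over $D$. It has one two-cell for each square and each pair in the label of that square. Let $F_+$ be the union of the cells of unprimed pairs, $F_-$ the union of the cells of primed pairs, and $F=F_+\cup F_-$.

Any two unprimed pairs share a species. By (b), $F_+$ thus has exactly one point over each point of $R$, and it projects homeomorphically onto $R$. The same holds for $F_-$.

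An interior point $z$ of $R$ lies in one square or on an edge between two. Adjacent labels in $R$ have the same first index or the same second index, so they share a non-mixed pair. That pair is a component of $\Gamma_z$ by itself. Hence $F_+$ and $F_-$ are disjoint over $z$.

At $z\in\partial R$, the graph $\Gamma_z$ contains a mixed pairing. This bijection maps any unprimed pair to a primed pair, and any two primed pairs intersect. Hence $F_+$ and $F_-$ meet over $z$.

It follows that $F$ is the double of $R$, a closed orientable surface of genus $g$. All gluings outside $F$ are mixed. Orienting the primed and unprimed sheets oppositely therefore orients $Y_g\setminus F$.

\emph{$F$ is one-sided.} Over a square $n_{ij}$, the two sides of $F_+$ are the two unprimed sheets other than $i$. They do not change at a wall where only the second index changes.

Consider a wall from $n_{ij}$ to $n_{kj}$, and let $l$ be the index different from $i$ and $k$. The sheets $l,k,j',i$ surround the wall in this cyclic order, and $F_+$ separates $l$ from the other three. So side $l$ continues as $l$, and side $k$ continues as $i$.

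Now go clockwise once around a hole of $R$, starting at $n_{00}$. The first index changes as $0\to1\to2\to0$. The side that starts as sheet $1$ becomes sheet $0$, remains $0$, and then becomes $2$. The two sides have been exchanged.

\emph{Handle structure.} Each sheet collapses onto its base, so $Y_g$ collapses to $Z$. We claim that all mixed two-cells of $Z$ can be collapsed away.

A cell over a square that touches $\partial D$ has a free edge. If two adjacent squares share a pair, the two cells of that pair meet along an edge that belongs to no other two-cell. Once one of them is removed, the other has a free edge. It is thus enough to connect each mixed pair of each square to $\partial D$, through adjacent squares that contain the same pair. We check this in Eq.~\eqref{eq:tile}.
\begin{itemize}
\item The first and last rows, and the two end columns, touch $\partial D$.
\item In the second row, the mixed pair of $n_{ij}$ belongs to the label just above it.
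\item In the fourth row, $00'$ belongs to the label just below. The squares $n_{00}$ of the third row connect to the fourth row.
\item In each hole, the pairs $00'$, $11'$ and $22'$ lead out through the adjacent squares $n_{00}$, $n_{11}$ and $n_{22}$, respectively.
\end{itemize}
Hence $Y_g$ collapses to the union $K$ of $F$ and a graph, and $K$ is connected.

Add a collar to $\partial Y_g$, so that $K$ lies in the interior. A compact manifold that collapses to a polyhedron in its interior is a regular neighborhood of that polyhedron \cite{rs}. So $Y_g$ is $\nu(F)$ with zero-handles and one-handles attached. Since $K$ is connected, the zero-handles cancel.
\end{proof}

The next fact is classical, and we include its proof.

\begin{lemma}
\label{sw}
Every closed connected non-orientable three-manifold $X$ contains a closed connected orientable one-sided surface $S$ with orientable complement.
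\end{lemma}

\begin{proof}
Let $S$ be a closed embedded surface dual modulo two to the Stiefel--Whitney class $w_1(X)\ne0$. A loop reverses orientation exactly when it meets $S$ an odd number of times, so $X\setminus S$ is orientable. The normal bundle of $S$ has first Stiefel--Whitney class $w_1(X)|_S$. The Whitney sum formula then gives $w_1(S)=0$.

Adding a tube to $S$ along an arc in its complement preserves its class modulo two, and hence these properties. We may thus make $S$ connected.

Suppose that $S$ is two-sided. It does not separate $X$, because its class is nonzero. Add a tube along an arc from one side of $S$ to the other. The new surface contains a loop that meets the old one an odd number of times. This loop reverses orientation, so the new surface is one-sided.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm}]
Let $X$ be non-orientable, and let $S$ be given by Lemma~\ref{sw}. Its genus $g$ is at least one, because it is one-sided.

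The neighborhood $\nu(S)$ is an interval bundle, classified by a nonzero element of $H^1(S;\mathbb Z_2)$. Each such element is dual to a non-separating simple closed curve, and all these curves are equivalent under homeomorphisms of $S$. Therefore $\nu(S)\cong\nu(F)$, with $F\subset Y_g$ as in Lemma~\ref{block}.

The boundary of $\nu(F)$ is connected. The one-handles of $Y_g$ are attached to it compatibly with an orientation of $Y_g\setminus F$. On a connected boundary, such an attachment is determined up to homeomorphism by the number of handles. Attach the same number of handles to $\nu(S)$ inside the orientable manifold $X\setminus S$, by thickening unknotted arcs. This embeds $Y_g$ in $X$.

The closure $W$ of $X\setminus Y_g$ is orientable. Its boundary $\Sigma=\partial Y_g$ is connected, so $W$ is connected. Lemma~\ref{fill} supplies a pattern $m'$ with $Y(m')\cong W$ relative to $\Sigma$. Put $P_g$ on one half of $\partial Q$ and $m'$ on the other. The resulting space is $Y_g\cup_\Sigma W=X$. At most four walls meet at any point, so by (c) the pattern can be drawn on the grid.
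\end{proof}

As an example, $\partial Y_g$ has $\chi=6-6g$ by Eq.~\eqref{eq:chi}, whereas $\partial\nu(F)$ has $\chi=4-4g$. There are thus $g-1$ handles. In particular, $Y_1$ is a M\"obius strip times a circle. The $9\times5$ pattern $P_1$ and its mirror image realize the Klein bottle times a circle.

\subsection{Other shapes of the array}

The number $2d$ remains optimal if the box is replaced by any finite union of unit cubes, holes included. With $M=2$, every manifold obtained is orientable by (a), so some surfaces are missed. With $M=4$, the permutation $\mathsf a$ commutes with all three pairings. Permuting the sheets by $\mathsf a$ is then a non-trivial involution of $X(m)$. But there are closed three-manifolds with no non-trivial periodic homeomorphism \cite{rt}.

Nor can the dimension of the array be lowered at fixed $M$. A sheet has $L^d$ modes, any two of which are fewer than $dL$ hops apart. On an array of dimension $d'$ with on-site and nearest-neighbor couplings, they occupy at most $(dL)^{d'}$ sites. Hence $M\ge L^{d-d'}/d^{d'}$. On the chain used in Ref.~\cite{boada15}, the growth of $M$ with the width is therefore unavoidable.

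\section{Cold atom implementation}
\label{sec:imp}

The elements of Eq.~\eqref{eq:H} have the same physical meaning as in Ref.~\cite{boada15}:
\begin{itemize}
\item the sheets are internal states of an atom in a state-independent square or cubic lattice;
\item the first term is ordinary tunneling;
\item the second term is a set of on-site optical or radio-frequency couplings, applied only to the outermost sites.
\end{itemize}
Away from the edges and corners of the box, a boundary site carries just $d$ disjoint two-level couplings.

\subsection{Surfaces and three-manifolds}

In the two-manifold scheme of Ref.~\cite{boada15}, the species are sublevels of the $^1S_0$ and $^3P_0$ states of an alkaline-earth-like atom. For surfaces we need two sublevels of each, as in $^{171}$Yb, and all couplings have $|\Delta m_F|\le1$. For three-manifolds we need three consecutive sublevels of each, as are available in $^{173}$Yb or $^{87}$Sr, and $|\Delta m_F|\le2$. These bounds hold for every size and topology. By comparison, the angular momentum transfer for the M\"obius strip of Ref.~\cite{boada15} grows with its width.

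In three dimensions, all the walls can be placed on one side of the cube, so the other five sides need only a uniform pairing. Addressing the surface without disturbing the bulk is demanding, and we do not assess its experimental feasibility.

\subsection{Interactions}

The construction only relabels the modes. An on-site interaction within each species therefore becomes exactly the Hubbard interaction of the tiling. As in Ref.~\cite{boada15}, collisions between different species couple points that may be far apart in $X$. Each mode now has at most five such partners, independently of the size. These collisions must be suppressed separately if a strictly local interacting model is required.

\section{Topology signatures}
\label{sec:sig}

Aharonov--Bohm phases probe the topology without any additional resource. A flat $U(1)$ gauge field on $X$ is specified by its holonomy
\begin{equation}
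\rho\in\mathrm{Hom}\bigl(H_1(X;\mathbb Z),U(1)\bigr).
\end{equation}
Each sheet is contractible, so the field can be gauged away on it. What remains is a constant phase for each pair on each boundary face. Every $\rho$ is thus produced by the phases of the boundary couplings alone.

The group of holonomies is $U(1)^{2g}$ for genus $g$ and $U(1)^{\kappa-1}\times\mathbb Z_2$ for $\kappa$ crosscaps, so it distinguishes all closed surfaces. For a lens space $L(p,q)$ it is $\mathbb Z_p$.

\subsection{Single-particle signatures}

Fix a pattern realizing $X$, and give $X$ the piecewise flat metric of its tiling. Let $E_0(r)\le E_1(r)\le\cdots$ be the single-particle energies after refinement by $r$. Let $\lambda_j(X,\rho)$ be the min--max values of $\int_X|\nabla\psi|^2$. Here $\psi$ is of Sobolev class $H^1$ on each unit cube, with traces that match across the faces up to the prescribed phases.

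The following statement shows that the lattice simulates a free particle on $X$. It rests on a standard finite-volume argument \cite{egh}; see Ref.~\cite{finski} for surfaces.

\begin{proposition}
For each $j$,
\begin{equation}
\lim_{r\to\infty}\frac{r^2}{J}\bigl[E_j(r)+2dJ\bigr]=\lambda_j(X,\rho).
\label{eq:limit}
\end{equation}
Moreover, $\lambda_0(X,\rho)=0$ if and only if $\rho$ is trivial.
\end{proposition}

\begin{proof}
Regard a lattice wave function $u$ as constant on cubes of side $\epsilon=1/r$. Each cube has $2d$ faces. The quantities under the limit are therefore the min--max values, relative to $L^2(X)$, of
\[
\mathcal E_r(u)=\epsilon^{d-2}\sum_{\rm faces}|u_a-e^{i\theta_{ab}}u_b|^2 .
\]

Let $\bar\psi$ denote the cube averages of $\psi$. Take two adjacent cubes, gauge away their relative phase, and let $t\in[-\epsilon,\epsilon]$ be the coordinate normal to their common face. With $\omega=1-|t|/\epsilon$,
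\[
\bar\psi_b-\bar\psi_a=\epsilon^{1-d}\int\omega\,\partial_t\psi,\qquad\int\omega=\epsilon^d .
\]
The Cauchy--Schwarz inequality bounds the corresponding term of $\mathcal E_r$ by $\int\omega|\partial_t\psi|^2$. The weights of opposite faces of a cube add up to one, so $\mathcal E_r(\bar\psi)\le\int|\nabla\psi|^2$. Since $\bar\psi\to\psi$ in $L^2$, the upper limit in Eq.~\eqref{eq:limit} is at most $\lambda_j$.

Conversely, on a box, a normalized sequence with bounded $\mathcal E_r$ has a subsequence that converges in $L^2$ to an $H^1$ function. The Dirichlet integral of the limit is at most $\liminf\mathcal E_r$ \cite{egh}. Apply this on each unit cube, and also on each pair of adjacent unit cubes to obtain the matching of traces. The first $j+1$ lattice eigenfunctions then converge, along a subsequence, to orthonormal trial functions. Min--max gives the lower bound.

Finally, $\lambda_0=0$ requires a nonzero parallel section, which exists only for trivial holonomy.
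\end{proof}

A non-trivial $\rho$ thus raises the lowest level by an amount of order $J/r^2$. This response is global. The $n$th moment of the density of states is a sum over closed walks of $n$ steps. It is independent of $\rho$ as long as $n$ is less than $r$ times the length of the shortest non-contractible loop of $X$.

\subsection{Interacting signatures}

The sign of this response survives interactions. Take $N\ge1$ bosons with any finite density-dependent interaction, including collisions between species. Let $\mathcal G(\rho)$ be the ground-state energy. Then
\begin{equation}
\mathcal G(\rho)>\mathcal G(1)\qquad\text{for every }\rho\ne1 .
\end{equation}

This is the strict form of the diamagnetic inequality \cite{simon}. Let $\Psi$ be a ground state with holonomy $\rho$, written in the occupation basis. Replacing its amplitudes by their moduli and removing the hopping phases cannot raise the energy. Hence $\mathcal G(\rho)\ge\mathcal G(1)$.

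If equality holds, the moduli form the ground state for $\rho=1$, which is strictly positive by the Perron--Frobenius theorem. Equality also requires the phases of $\Psi$ to compensate the phase of every hopping. Carrying one boson around a loop, with the others fixed, then shows that $\rho=1$ on that loop. Since the loop is arbitrary, $\rho$ is trivial.

\section{Conclusions}
\label{sec:con}

On-site couplings at the boundary of an open box produce every closed manifold of dimension at most three. The optimal numbers of species are
\begin{itemize}
\item two for the circle;
\item four for the family of all surfaces;
\item six for the family of all three-manifolds, orientable or not.
\end{itemize}
Theorem~\ref{thm} also gives the minimum for each individual manifold. Every realization can be enlarged in all directions at fixed $M$, and its low-energy spectrum converges to that of a particle on the piecewise flat manifold.

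Three questions remain open. First, we have not bounded the side $L$ needed for a general non-orientable three-manifold, because we use the extension theorem only as an existence statement. Second, our patterns fix the topology but do not prescribe a smooth metric. Third, it would be useful to remove collisions between species without increasing $M$. That would give strictly local many-body models on any closed three-manifold.

\end{document}
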